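\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Tri}{\mathsf{Tri}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Gm}{\mathbb{G}_m}
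\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{On the Brauer-Picard group of a Frobenius kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG_r$ be the $r$-th Frobenius kernel of an arbitrary smooth affine group $\bG$ in odd characteristic $p$. For $r$ above an explicit bound we show that every element of $\BrPic(\Rep(\bG_r))$ is, in a unique way, the product of an invariant twist, an automorphism of $\bG_r$, and a central extension of $\bG_r$ by $\Gm$. When $\bG$ is semisimple and simply connected and $p>3$, we obtain $\BrPic(\Rep(\bG_r))\cong \g^*\rtimes\Aut(\bG)$ for all $r\geq 1$. For any infinitesimal group scheme the same three families generate a subgroup of finite index.
\end{abstract}

\maketitle

\section{Introduction}

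The Morita self-equivalences of a finite tensor category $\C$ form its {\em Brauer-Picard group} $\BrPic(\C)$, which governs the graded extensions of $\C$ \cite{ENO}. One usually studies it through the isomorphism
\[
\BrPic(\C)\cong\Aut^{br}(\Z(\C))
\]
with the group of braided autoequivalences of the Drinfeld center \cite{ENO,DN,SY}.

Several computations are known in characteristic $0$. Nikshych and Riepel \cite{NR} treated representation categories of finite groups by letting $\BrPic(\C)$ act on Lagrangian subcategories of $\Z(\C)$. Bontea and Nikshych \cite{BN} carried this method over to the supergroup $\wedge k^n\rtimes\mathbb{Z}/2\mathbb{Z}$ and found the group $PSp_{2n}(k)\times\mathbb{Z}/2\mathbb{Z}$. Its first factor is generated by invariant twists, Hopf automorphisms, and invariant $2$-cocycles. Davydov, Etingof, and Nikshych \cite{DEN} treated small quantum groups. Lentner and Priel \cite{LP} proposed to look for Bruhat type decompositions of $\BrPic(\Rep(H))$ for general Hopf algebras~$H$.

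In characteristic $p$ the supply of finite symmetric tensor categories is much larger, since every infinitesimal group scheme $G$ gives one. Module categories over $\Rep(G)$ were classified by Gelaki \cite{Ge}, and tensor subcategories of its center were studied by Arreola and Gelaki \cite{AG}. The most prominent examples are the Frobenius kernels $\bG_r$ of algebraic groups, and we know of no earlier computation of their Brauer-Picard groups.

Let $p$ be odd. Write $\Tri(G)$ for the set of triangular structures on the group algebra of $G$, and $\Ext(G,\Gm)$ for the group of central extensions of $G$ by $\Gm$. Our main result concerns an arbitrary smooth closed subgroup $\bG\subset GL_d$. If $p^h\geq d$ and $r>2h$, then multiplication gives a bijection
\begin{equation}\label{intro bijection}
\Tri(\bG_r)\times\Aut(\bG_r)\times\Ext(\bG_r,\Gm)\xrightarrow{\sim}\BrPic(\Rep(\bG_r))
\end{equation}
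(Theorem~\ref{main thm}). For $p\geq d$ this covers all $r\geq 3$, and $\Tri(\bG_r)$ is then an explicit set of invariant bivectors in $\g=\Lie(\bG)$. If $\bG$ is semisimple and simply connected and $p>3$, no condition on $r$ is needed, and we find
\[
\BrPic(\Rep(\bG_r))\cong\g^*\rtimes\Aut(\bG)
\]
(Theorem~\ref{semisimple thm}). Unlike the group found in \cite{BN}, this one is not reductive. We also treat all simple restricted Lie algebras (Corollary~\ref{simple cor}).

These results fall short of a description of $\BrPic(\C)$ for all finite symmetric tensor categories. For a general infinitesimal group scheme the map \eqref{intro bijection} is injective but need not be surjective, and we prove only that its image generates a subgroup of finite index (Corollary~\ref{general G}). We do not treat non-Tannakian categories or $p=2$.

The proof runs as follows. For any braided $\C$, the products of tensor autoequivalences of $\C$ with elements of the Picard group of $\C$ form a ``big cell'' in $\BrPic(\C)$. If an autoequivalence of $\Z(\Rep(G))$ lies outside this cell, the Lagrangian subcategory that it produces exhibits a quotient of $G$ as a semidirect product with a non-trivial commutative normal factor. For $G=\bG_r$ the height of this factor is bounded in terms of $d$. On the other hand, the smoothness of $\bG$ forces any such factor to have height close to $r$. So the big cell is the whole group when $r$ is large.

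Here is the plan of the paper.

Section 2 fixes notation and lists the known results that we use.

Section 3 introduces the big cell of a braided tensor category.

Section 4 describes the tensor autoequivalences and the Picard group of $\Rep(G)$.

Section 5 analyzes the Lagrangian subcategories of $\Z(\Rep(G))$ that are equivalent to $\Rep(G)$.

Section 6 combines these ingredients to compute the Brauer-Picard groups.

\section{Preliminaries}

\subsection{General conventions}

The field $k$ is algebraically closed of characteristic $p>2$. The characteristic plays no role in Section 3. For tensor categories we follow \cite{EGNO}, and for group schemes \cite{DG,J}. Subgroups are always closed subgroup schemes.

We write $\Aut(\C)$ for the group of isomorphism classes of tensor autoequivalences of $\C$, and $\Aut^{br}(\C)$ for its braided version.

\subsection{Finite group schemes}\label{group schemes}

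For a finite group scheme $G$ let $\cO(G)$ be its algebra of functions and $kG=\cO(G)^*$ its group algebra. Every finite dimensional cocommutative Hopf algebra is such a group algebra, and subgroups of $G$ correspond to Hopf subalgebras of $kG$.

One calls $G$ {\em infinitesimal} if $\cO(G)$ is local. It has {\em height} at most $h$ if $f^{p^h}=0$ for all $f$ in the augmentation ideal of $\cO(G)$. For a smooth affine group $\bG$, the kernel $\bG_r$ of the Frobenius morphism $\bG\to\bG^{(r)}$ is the largest subgroup of height at most $r$. One has $\cO(\bG_r)\cong k[t_1,\dots,t_n]/(t_1^{p^r},\dots,t_n^{p^r})$ and $\bG_r/\bG_1\cong(\bG^{(1)})_{r-1}$.

A commutative finite group scheme $N$ has a Cartier dual $N^\vee$, with $\cO(N^\vee)=kN$. It is unipotent if and only if $N^\vee$ is infinitesimal. If $N$ is infinitesimal, then $N$ and $N^\vee$ are killed by a power of $p$.

The functor $\Lie$ is an equivalence between group schemes of height at most $1$ and finite dimensional restricted Lie algebras. Moreover, let $G$ have height at most~$1$, let $S$ be a commutative $k$-algebra, and let $E$ be an affine group scheme over $S$. Then homomorphisms $G_S\to E$ correspond bijectively to restricted Lie algebra maps $\Lie(G)\ot S\to\Lie(E)$ \cite[II, \S7]{DG}.

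We give $\Rep(G)$ its usual symmetry. All its symmetric fiber functors are isomorphic. So the symmetric category $\Rep(G)$ determines $G$ up to isomorphism, and $\Aut^{br}(\Rep(G))$ is the quotient of $\Aut(G)$ by conjugations with elements of $G(k)$ \cite{DM}. For infinitesimal $G$ this gives
\begin{equation}\label{Tannaka}
\Aut^{br}(\Rep(G))\cong\Aut(G).
\end{equation}
We denote by $F_a$ the autoequivalence corresponding to $a\in\Aut(G)$.

\subsection{The center and the Brauer-Picard group}

Let $\C$ be a braided finite tensor category with braiding $c$. Let $F:\Z(\C)\to\C$ be the forgetful functor, and let $\iota:\C\to\Z(\C)$, $X\mapsto(X,c_{-,X})$, be the canonical braided embedding. The invertible $\C$-module categories form the {\em Picard group} $\Pic(\C)\subset\BrPic(\C)$. The following is proved in \cite[Sections 3 and 4]{DN}; see also \cite{SY}.

\begin{theorem}\label{DN thm}
There is a canonical isomorphism $\BrPic(\C)\cong\Aut^{br}(\Z(\C))$. It takes $\Pic(\C)$ onto the subgroup of all $\gamma$ such that $\gamma\iota\cong\iota$ as tensor functors. The group $\Pic(\C)$ is isomorphic to the group of Morita classes of exact Azumaya algebras in $\C$.
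\end{theorem}

We identify these groups from now on. Transport of structure gives a homomorphism
\[
\Aut(\C)\to\Aut^{br}(\Z(\C)):\beta\mapsto\Gamma_\beta,\qquad\text{with } F\Gamma_\beta\cong\beta F.
\]
If $\beta$ is braided, then $\Gamma_\beta\iota\cong\iota\beta$, and conjugation by $\Gamma_\beta$ acts on $\Pic(\C)$ by transport along $\beta$.

For a finite dimensional Hopf algebra $H$ we have $\Z(\Rep(H))=\Rep(D(H))$. The Drinfeld double $D(H)$ is the product of its Hopf subalgebras $H^{*\mathrm{cop}}$ and $H$, and $F$ is the restriction to $H$. The $R$-matrix of $D(H)$ is $\sum_i e_i\ot f_i$, where $\{e_i\}$ and $\{f_i\}$ are dual bases of $H$ and $H^*$.

For $H=kG$, the adjoint action of $kG$ preserves $\cO(G)\subset D(kG)$, and on $\cO(G)$ it is induced by the conjugation action of $G$ on itself. The subcategory $\iota(\Rep(G))$ consists of the modules on which $\cO(G)$ acts by the counit.

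\section{Braided autoequivalences of the center}

\subsection{The big cell}

Let $\C$ be a braided finite tensor category.

\begin{definition}
The {\em big cell} $\Omega(\C)$ is the set of all $\alpha\in\Aut^{br}(\Z(\C))$ such that $F\alpha\iota:\C\to\C$ is an equivalence.
\end{definition}

This is modelled on the set of block matrices with an invertible corner in a symplectic or orthogonal group; compare \cite[Section 6]{BN} and \cite{LP}.

\begin{proposition}\label{big cell}
The map $(\beta,\gamma)\mapsto\Gamma_\beta\gamma$ is a bijection from $\Aut(\C)\times\Pic(\C)$ onto $\Omega(\C)$.
\end{proposition}

\begin{proof}
We have $F\Gamma_\beta\gamma\iota\cong\beta F\iota\cong\beta$ as tensor functors. Hence $\Gamma_\beta\gamma$ lies in $\Omega(\C)$ and determines $\beta$. It then also determines $\gamma$.

Conversely, let $\alpha\in\Omega(\C)$. Put $\beta=F\alpha\iota$ and $\gamma=\Gamma_\beta^{-1}\alpha$, so that $F\gamma\iota\cong\id_\C$. Transporting half-braidings along this tensor isomorphism, we see that $\gamma\iota$ is isomorphic to a tensor functor $\iota':X\mapsto(X,c'_{-,X})$ with the identity tensor structure. The braiding of $\iota'(X)$ and $\iota'(Y)$ in $\Z(\C)$ is $c'_{X,Y}$. Since $\iota'$ is braided, $c'_{X,Y}=c_{X,Y}$. So $\iota'=\iota$, and $\gamma\in\Pic(\C)$ by Theorem~\ref{DN thm}.
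\end{proof}

\subsection{Generation up to finite index}

The idea of parameterizing autoequivalences by an algebraic group is taken from \cite{DEN}.

\begin{proposition}\label{finite index}
Let $\C=\Rep(H)$ for a finite dimensional quasi-triangular Hopf algebra $H$. Then $\Omega(\C)\cdot\Omega(\C)$ contains a normal subgroup of finite index in $\BrPic(\C)$.
\end{proposition}

\begin{proof}
Put $D=D(H)$. A tensor autoequivalence of $\Rep(D)$ preserves Frobenius-Perron dimensions, hence the dimensions of simple modules. So it preserves the isomorphism class of the regular module, and therefore that of the forgetful functor to vector spaces, regarded as a linear functor. It follows that the autoequivalence is isomorphic to the pullback $\varphi^*$ along an algebra automorphism $\varphi$ of $D$, with the tensor structure given by an invertible element $J\in D\ot D$.

The requirement that $(J,\varphi)$ define a braided tensor functor is a system of polynomial equations. These pairs thus form a closed subgroup $T$ of the algebraic group $(D\ot D)^\times\rtimes\Aut_{\mathrm{alg}}(D)$, and we get a surjective anti-homomorphism $T\to\Aut^{br}(\Z(\C))$.

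The functor $\iota$ is the pullback along a Hopf algebra projection $\pi:D\to H$. So $F\varphi^*\iota$ is the pullback along $\pi\varphi|_H:H\to H$. The pairs for which this map is bijective form an open neighborhood $U$ of the identity in $T$, and $U$ is sent into $\Omega(\C)$. The identity component $T^\circ$ is irreducible, so $T^\circ\subset U\cdot U$. The image of $T^\circ$ is the required subgroup.
\end{proof}

\section{The category $\Rep(G)$}

\subsection{Triangular structures and invariant twists}

Let $G$ be a finite group scheme, and let $\Tri(G)$ be the set of triangular structures on $kG$. These are the invertible $R\in kG\ot kG$ that commute with $\Delta(kG)$ and satisfy
\[
(\Delta\ot\id)(R)=R_{13}R_{23},\qquad(\id\ot\Delta)(R)=R_{13}R_{12},\qquad R_{21}=R^{-1}.
\]
They correspond to the symmetric braidings $c_R$ on $\Rep(G)$. The usual symmetry is~$c_1$.

The left and right tensor factors of $R$ span Hopf subalgebras \cite{Ra}. These coincide because $R_{21}=R^{-1}=(S\ot\id)(R)$, where $S$ is the antipode. The resulting Hopf subalgebra is commutative, being the image of the algebra map $\cO(G)\to kG$, $f\mapsto(f\ot\id)(R)$. It is stable under conjugation by $G$, since $R$ is invariant. So it equals $kN$ for a commutative normal subgroup $N$, which we call the {\em support} of $R$. The element $R$ is a non-degenerate skew-symmetric bicharacter of $N^\vee$. In particular, $N^\vee\cong N$.

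The next lemma is the square root argument familiar from the theory of invariant twists of finite groups \cite{EG,GK}.

\begin{lemma}\label{square root}
Let $R\in\Tri(G)$ have finite odd order $n$, and put $J=R^{(n+1)/2}$. The identity functor with the tensor structure $J$ is a braided equivalence
\[
F_R:(\Rep(G),c_1)\to(\Rep(G),c_R).
\]
If $G$ is infinitesimal, the order of every $R\in\Tri(G)$ is a power of $p$.
\end{lemma}

\begin{proof}
The element $J$ is a bicharacter of $N^\vee$. Hence $(J\ot1)(\Delta\ot\id)(J)$ and $(1\ot J)(\id\ot\Delta)(J)$ are both equal to $J_{12}J_{13}J_{23}$. As $J$ also commutes with $\Delta(kG)$, it is a tensor structure on the identity functor. This functor carries $c_1$ to the braiding given by $J_{21}^{-1}J=J^2=R$.

If $G$ is infinitesimal, then $N^\vee$ is killed by a power of $p$, and so is each of its bicharacters.
\end{proof}

\begin{proposition}\label{Aut C}
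For infinitesimal $G$, the map $(R,a)\mapsto F_RF_a$ is a bijection from $\Tri(G)\times\Aut(G)$ onto $\Aut(\Rep(G))$.
\end{proposition}

\begin{proof}
A tensor autoequivalence $\beta$ carries $c_1$ to $c_R$ for a unique $R\in\Tri(G)$. This is the only $R$ for which $F_R^{-1}\beta$ is braided. Now apply \eqref{Tannaka}.
\end{proof}

Triangular structures with small support can be read off from $\g=\Lie(G)$. For $t\in\wedge^2\g$ let $\n_t\subset\g$ be the span of the tensor factors of $t$.

\begin{proposition}\label{bivectors}
The elements of $\Tri(G)$ whose support has height at most $1$ are in bijection with the set
\begin{equation}\label{bivector set}
\{t\in(\wedge^2\g)^G\mid x^{[p]}=0\text{ for all }x\in\n_t\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be such a support and $\n=\Lie(N)$. Since $N^\vee\cong N$ has height at most $1$, the $p$-th powers vanish on the augmentation ideal of $kN$. So $\n$ has zero $p$-map, and $N\cong\alpha_p^m$.

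The group scheme $\alpha_p$ is self-dual, and its endomorphism ring over a commutative $k$-algebra $S$ is $S$. Hence the bicharacters of $N^\vee_S$ are identified with $\n\ot\n\ot S$, compatibly with automorphisms of $N_S$. So for a normal subgroup $N\cong\alpha_p^m$, the triangular structures with support $N$ correspond to the non-degenerate elements of $(\wedge^2\n)^G$.

It remains to see that every $t$ in \eqref{bivector set} arises in this way. The subspace $\n_t$ is a $G$-submodule, hence an ideal, and the inverse of $t$ is an invariant symplectic form $\omega$ on it. The expression $\omega([x,y],z)$ is skew-symmetric in $x,y\in\n_t$ and, by invariance, symmetric in $y,z\in\n_t$. As $p\neq2$, it vanishes. Thus $\n_t$ is abelian, and it is the Lie algebra of a normal subgroup isomorphic to $\alpha_p^m$.
\end{proof}

\subsection{The Picard group of $\Rep(G)$}

The following description is implicit in \cite{Ge}.

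\begin{proposition}\label{Pic}
For any finite group scheme $G$ there is an $\Aut(G)$-equivariant isomorphism $\Pic(\Rep(G))\cong\Ext(G,\Gm)$.
\end{proposition}

\begin{proof}
The forgetful functor is symmetric and reflects isomorphisms. So an algebra $A$ in $\Rep(G)$ is Azumaya if and only if its underlying algebra is $\End(W)$ for a non-zero vector space $W$. Such an $A$ is exact. Indeed, for an $A$-module $X$ in $\Rep(G)$ and a projective $P\in\Rep(G)$, the functor represented by $P\ot X$ is $\Hom_G(P,\Hom_A(X,-))$, which is exact.

The action of $G$ on $A$ is a homomorphism $G\to PGL(W)$. Pulling back $GL(W)$ gives a central extension of $G$ by $\Gm$. Tensor products of algebras go to Baer sums. The extension splits if and only if $A\cong\End(V)$ with $V\in\Rep(G)$, that is, if and only if $A$ is Morita trivial.

Finally, every central extension $E$ has a non-zero finite dimensional representation on which $\Gm$ acts with weight $1$, namely a weight space of $\cO(E)$. So every extension occurs, and we conclude by Theorem~\ref{DN thm}.
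\end{proof}

Let $\g^{*(r)}$ denote the $r$-th Frobenius twist of $\g^*$. We view $\g^{*(1)}$ as the space of $p$-semilinear functions on $\g$, i.e., the functions $\xi^p$ with $\xi\in\g^*$.

\begin{proposition}\label{Ext height one}
Let $G$ have height $1$ and Lie algebra $\g$. Then $\Ext(G,\Gm)$ is the group of restricted central extensions of $\g$ by the line $kz$ with $z^{[p]}=z$. If $\g=[\g,\g]$, there is a natural exact sequence
\[
0\to\g^{*(1)}\to\Ext(G,\Gm)\to H^2(\g,k)\to0,
\]
where $H^2(\g,k)$ is the ordinary Lie algebra cohomology.
\end{proposition}

\begin{proof}
For a central extension $E$ the morphism $E\to G$ is smooth. So $\Lie(E)$ is a restricted central extension of $\g$ by $\Lie(\Gm)=kz$. This construction respects Baer sums. It is injective because a restricted splitting of $\Lie(E)$ integrates to a splitting of $E$. It is surjective because a restricted extension integrates to a central extension of $G$ by $\mu_p$, which can be pushed out along $\mu_p\subset\Gm$.

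Let $\g$ be perfect. If a restricted extension splits as a Lie algebra extension, then the splitting $s$ is unique, and
\begin{equation}\label{phi}
s(x)^{[p]}=s(x^{[p]})+\phi(x)z,\qquad x\in\g.
\end{equation}
By Jacobson's formula for the $p$-th power of a sum, $\phi$ is $p$-semilinear, and any $p$-semilinear $\phi$ defines a restricted structure. This identifies the kernel of the map to $H^2(\g,k)$ with $\g^{*(1)}$.

Now let $\mathfrak{e}$ be any central extension of the Lie algebra $\g$ by $kz$. Take $x\in\g$, and let $u,v\in\mathfrak{e}$ lift $x$ and $x^{[p]}$. The derivation $(\ad u)^p-\ad v$ takes values in $kz$, so it kills $[\mathfrak{e},\mathfrak{e}]+kz=\mathfrak{e}$. Let $x$ run over a basis of $\g$. By Jacobson's theorem there is a $p$-map on $\mathfrak{e}$ with $u^{[p]}=v$ for these basis elements and $z^{[p]}=z$. The projection to $\g$ is then restricted, which proves surjectivity.
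\end{proof}

\begin{proposition}\label{Ext Frobenius}
Let $\bG$ be a smooth affine group whose Lie algebra satisfies $\g=[\g,\g]$ and $H^2(\g,k)=0$. Then $\bG_r$ has no non-trivial characters, and there is an $\Aut(\bG)$-equivariant isomorphism $\Ext(\bG_r,\Gm)\cong\g^{*(r)}$ for each $r\geq1$.
\end{proposition}

\begin{proof}
A group scheme of height $1$ with perfect Lie algebra has no non-trivial characters. The same holds for $\bG_r$, which is an iterated extension of such group schemes.

For $r=1$ the isomorphism is Proposition~\ref{Ext height one}. The hypotheses pass to $\bG^{(1)}$. So by induction it suffices to show that, for $r\geq2$, the pullback map
\[
\Ext(\bG_r/\bG_1,\Gm)\to\Ext(\bG_r,\Gm)
\]
is bijective.

Suppose that the pullback of an extension $E'$ splits. Then the projection $\bG_r\to\bG_r/\bG_1$ lifts to a homomorphism $\bG_r\to E'$. Its restriction to $\bG_1$ is a character, hence trivial. So $E'$ splits, which proves injectivity.

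Let $E$ be a central extension of $\bG_r$. Let $s:\g\to\Lie(E)$ be the unique Lie algebra splitting, and define $\phi=\xi^p$ by \eqref{phi}. The adjoint action of $E$ factors through $\bG_r$. After any extension of scalars it fixes $z$, commutes with the $p$-map, and preserves the derived subalgebra $s(\g)$. Therefore $\phi$ is $\bG_r$-invariant. This means that for each $x\in\g$ the function
\[
f_x(g)=\xi(\Ad(g)x)-\xi(x)
\]
on $\bG_r$ satisfies $f_x^p=0$. Since $\cO(\bG_r)\cong k[t_1,\dots,t_n]/(t_i^{p^r})$ and $r\geq2$, the linear term of $f_x$ vanishes. This linear term is $y\mapsto\xi([y,x])$. Hence $\xi$ vanishes on $[\g,\g]=\g$.

So $s$ is a restricted splitting, and it integrates to a subgroup $P\subset E$ that maps isomorphically onto $\bG_1$. This subgroup is normal, since it has height $1$ and its Lie algebra is an $E$-submodule. Thus $E$ is the pullback of $E/P$.
\end{proof}

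We can now summarize what Section 3 says about $\Rep(G)$. For infinitesimal $G$ define
\begin{equation}\label{mu}
\mu_G:\Tri(G)\times\Aut(G)\times\Ext(G,\Gm)\to\BrPic(\Rep(G)),
\end{equation}
by $\mu_G(R,a,E)=\Gamma_{F_R}\Gamma_{F_a}\gamma_E$. Here $\gamma_E\in\Pic(\Rep(G))$ corresponds to $E$.

\begin{corollary}\label{general G}
For every infinitesimal group scheme $G$, the map $\mu_G$ is injective with image $\Omega(\Rep(G))$. This image generates a subgroup of finite index.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{big cell}, \ref{finite index}, \ref{Aut C}, and \ref{Pic}.
\end{proof}

\section{The categorical Lagrangian Grassmannian of $\Rep(G)$}

In this section $G$ is infinitesimal and $\C=\Rep(G)$. As in \cite{NR,BN}, we study $\alpha\in\Aut^{br}(\Z(\C))$ through the Lagrangian subcategory $\L_\alpha=\alpha\iota(\C)$.

\subsection{Subcategories of $\Z(\C)$ equivalent to $\C$}

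Lagrangian subcategories are tied to commutative normal subgroups by the work of Naidu and Nikshych \cite{NN} for finite groups, and of Arreola and Gelaki \cite{AG} for group schemes. We give a direct proof of the form of this relation that we need.

\begin{proposition}\label{Lagrangian}
For every $\alpha\in\Aut^{br}(\Z(\C))$ there are commutative normal subgroups $N,M\subset G$ and a subgroup $K\subset G$ such that:
\begin{enumerate}
\item[(i)] $M\cong N^\vee$, and so $N$ is unipotent;
\item[(ii)] $G=MK$;
\item[(iii)] if $K=G$, then $\alpha\in\Omega(\C)$;
\item[(iv)] if $N=1$, then $\L_\alpha=\iota(\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Tannakian reconstruction, $\L_\alpha=\Rep(Q)$ for a Hopf algebra quotient $\theta:D(kG)\to Q$. Since $\L_\alpha$ is symmetric, the image $R\in Q\ot Q$ of the canonical $R$-matrix is triangular.

The image of $\cO(G)$ in $Q$ is $\cO(N)$, with the opposite comultiplication, for some subgroup $N\subset G$. This subgroup is normal, because $\cO(G)\cap\ker\theta$ is stable under the adjoint action of $kG$. We have
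\[
R=\sum_j\theta(e_j)\ot f_j,
\]
where $\{e_j\}$ and $\{f_j\}$ are dual bases of $kN$ and $\cO(N)\subset Q$. So the left tensor factors of $R$ span $\theta(kN)$, and the right tensor factors lie in $\cO(N)$. The identity $R_{21}=(S\ot\id)(R)$ now gives
\[
\theta(kN)\subset\cO(N).
\]
As $\cO(N)$ is a commutative algebra, the adjoint action of $kN$ on it is trivial. In other words, $N$ is commutative.

It follows that $Q=\cO(N)\,\theta(kG)$ is the product of two cocommutative Hopf subalgebras. So $Q=kG'$ for a finite group scheme $G'$. The subalgebra $\cO(N)$ is the group algebra of a commutative subgroup $M\cong N^\vee$ of $G'$. The map $\theta$ restricts to a homomorphism $G\to G'$; call its image $K$. Then $K$ normalizes $M$ and $G'=MK$, so $M$ is normal in $G'$.

The element $R\in\cO(N)\ot\cO(N)$ is a bicharacter of the infinitesimal group scheme $N$, so its order is a power of $p$. Lemma~\ref{square root} gives braided equivalences
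\[
(\Rep(G'),c_1)\cong(\Rep(G'),c_R)=\L_\alpha\cong\C.
\]
Hence $G'\cong G$. Use any such isomorphism to regard $M$ and $K$ as subgroups of $G$. Then $M$ is infinitesimal, and (i) and (ii) follow.

If $K=G'$, then $G\to G'$ is an isomorphism, since the two group schemes have the same order. The functor $F\alpha\iota$ is the equivalence $\C\to\Rep(G')$ followed by the pullback along $G\to G'$. This proves (iii).

If $N=1$, then $\cO(G)$ acts on the objects of $\L_\alpha$ by the counit, so $\L_\alpha\subset\iota(\C)$. These categories have the same Frobenius-Perron dimension, which proves (iv).
\end{proof}

\subsection{Commutative subgroups of Frobenius kernels}

\begin{lemma}\label{height}
Let $N\subset GL_d$ be a commutative unipotent finite subgroup, and let $p^h\geq d$. Then $N^\vee$ has height at most $h$.
\end{lemma}

\begin{proof}
The augmentation ideal $I$ of $kN=\cO(N^\vee)$ is nilpotent. So $x^{p^h}$ acts by zero on $k^d$ for every $x\in I$. The $p^h$-th powers form a Hopf subalgebra of the commutative Hopf algebra $kN$. The corresponding subgroup of $N$ acts trivially on $k^d$, and is therefore trivial. Hence $x^{p^h}=0$ for all $x\in I$.
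\end{proof}

The next lemma is the step of the main theorem that uses smoothness.

\begin{lemma}\label{supplement}
Let $\bG$ be a smooth affine group and $r>2h$. Let $M\subset\bG_r$ be a commutative normal subgroup of height at most $h$, and let $K\subset\bG_r$ be a subgroup with $MK=\bG_r$. Then $K=\bG_r$.
\end{lemma}

\begin{proof}
The subgroup $L=M\cap K$ is normalized by $K$ and centralized by $M$. So it is normal in $\bG_r$, and
\[
\bG_r/L\cong(M/L)\rtimes(K/L).
\]
In particular, $\cO(\bG_r/L)\cong\cO(M/L)\ot\cO(K/L)$ as algebras.

Suppose that $M\neq L$. Choose $y$ in the maximal ideal of $\cO(M/L)$ but not in its square. As $\cO(M/L)\subset\cO(M)$, we have $y^{p^h}=0$. Then $y\ot1$ lies in the maximal ideal of $\cO(\bG_r/L)$, lies outside the square of that ideal, and has zero $p^h$-th power. We show that no such element exists.

Consider the homogeneous space $X=\bG/L$. It is smooth, since $\bG\to X$ is faithfully flat. Let $(A,\m)$ be the local ring of $X$ at the base point, and let $(B,\m_B)$ be the local ring of $\bG$ at the identity, so that $A\subset B$. Since $L\subset\bG_h$, the Frobenius morphism $\bG\to\bG^{(h)}$ factors through $X$. Hence $b^{p^h}\in\m$ for all $b\in\m_B$.

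The scheme $\bG_r/L$ is the fiber of $X\to\bG^{(r)}$ over the identity. Therefore $\cO(\bG_r/L)=A/\mathfrak{a}$, where $\mathfrak{a}$ is generated by the elements
\[
b^{p^r}=(b^{p^h})^{p^{r-h}},\qquad b\in\m_B.
\]
As $r-h>h$, we get $\mathfrak{a}\subset\m^{p^{r-h}}\subset\m^{p^h+1}$. The associated graded ring of the regular local ring $A$ is a domain. So for $u\in\m\setminus\m^2$ we have $u^{p^h}\notin\m^{p^h+1}$, and hence $u^{p^h}\notin\mathfrak{a}$.

This contradiction shows that $M=L\subset K$, and so $K=\bG_r$.
\end{proof}

\section{Computation of $\BrPic(\Rep(\bG_r))$}

\subsection{Arbitrary algebraic groups}

\begin{theorem}\label{main thm}
Let $\bG\subset GL_d$ be a smooth closed subgroup. Suppose that $p^h\geq d$ and $r>2h$, and put $\C=\Rep(\bG_r)$. Then the map
\[
\mu_{\bG_r}:\Tri(\bG_r)\times\Aut(\bG_r)\times\Ext(\bG_r,\Gm)\to\BrPic(\C)
\]
is bijective. Equivalently, $\BrPic(\C)$ is the product of its subgroups $\Aut(\C)$ and $\Pic(\C)$, and these intersect trivially. If $p\geq d$, then $\Tri(\bG_r)$ is the set \eqref{bivector set} for $G=\bG_r$.
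\end{theorem}

\begin{proof}
Let $\alpha\in\Aut^{br}(\Z(\C))$, and take $N,M,K$ as in Proposition~\ref{Lagrangian}. The subgroup $N\subset GL_d$ is commutative and unipotent. So $M\cong N^\vee$ has height at most $h$ by Lemma~\ref{height}. Lemma~\ref{supplement} gives $K=\bG_r$, and hence $\alpha\in\Omega(\C)$.

Thus $\Omega(\C)=\BrPic(\C)$. The first two assertions follow from Corollary~\ref{general G} and Proposition~\ref{big cell}.

The support of a triangular structure on $k\bG_r$ is infinitesimal and self-dual, hence unipotent. If $p\geq d$, it has height at most $1$ by Lemma~\ref{height}. So Proposition~\ref{bivectors} accounts for all of $\Tri(\bG_r)$.
\end{proof}

\begin{remark}
Some lower bound on $r$ is necessary. Let $G=\alpha_p$, the first Frobenius kernel of the additive group. As $G$ is self-dual, the category of vector spaces is an invertible $\Rep(G)$-bimodule category.

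On the other hand, $\Ext(G,\Gm)=0$ by Proposition~\ref{Ext height one}: an extension with $x^{[p]}=\lambda z$ is split by $x-\lambda^{1/p}z$. So every bimodule category in the big cell has underlying category $\Rep(G)$, and $\mu_G$ is not surjective.
\end{remark}

\subsection{Semisimple groups}

\begin{proposition}\label{semidirect}
Let $G$ be an infinitesimal group scheme with no non-trivial commutative unipotent normal subgroup. Then
\[
\BrPic(\Rep(G))\cong\Ext(G,\Gm)\rtimes\Aut(G).
\]
\end{proposition}

\begin{proof}
Put $\C=\Rep(G)$. By Proposition~\ref{Lagrangian}(i) and (iv), every braided autoequivalence of $\Z(\C)$ preserves $\iota(\C)$. We now argue as in \cite[Proposition 6.8]{NR}. Restriction is a homomorphism $\Aut^{br}(\Z(\C))\to\Aut^{br}(\C)$. Its kernel is $\Pic(\C)$ by Theorem~\ref{DN thm}, and $\Gamma$ is a section. It remains to apply \eqref{Tannaka} and Proposition~\ref{Pic}.
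\end{proof}

\begin{corollary}\label{simple cor}
Let $\g$ be a restricted Lie algebra that is simple and non-abelian as a Lie algebra, and let $u(\g)$ be its restricted enveloping algebra. Then
\[
\BrPic(\Rep(u(\g)))\cong P\rtimes\Aut(\g),
\]
where the abelian group $P$ is an extension of $H^2(\g,k)$ by $\g^{*(1)}$.
\end{corollary}

\begin{proof}
The Lie algebra of a non-trivial commutative normal subgroup would be a non-zero abelian ideal of $\g$. All automorphisms of $\g$ are restricted, since its center is zero. Now apply Propositions~\ref{semidirect} and \ref{Ext height one}.
\end{proof}

Let $\bG$ be semisimple and simply connected, and let $p>3$. We use the following classical facts.
\begin{enumerate}
\item[(a)] $\g=[\g,\g]$ and $H^2(\g,k)=0$ \cite{vdK}.
\item[(b)] The center $\mathfrak{z}$ of $\g$ is a torus, and $\g/\mathfrak{z}$ is a direct sum of non-abelian simple Lie algebras \cite{Ho}.
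\item[(c)] Differentiation is a bijection $\Aut(\bG)\to\Aut(\g)$ \cite{St,Ho}.
\item[(d)] The kernel of $\Ad$ is the scheme-theoretic center $Z(\bG)$, which is diagonalizable.
\end{enumerate}

\begin{lemma}\label{Aut Gr}
Restriction is an isomorphism $\Aut(\bG)\to\Aut(\bG_r)$ for every $r\geq1$.
\end{lemma}

\begin{proof}
By (c), it is enough to show that an automorphism $a$ of $\bG_r$ with $da=\id$ is trivial. For every point $x$ of $\bG_r$ with values in a commutative $k$-algebra we have
\[
\Ad(a(x))=da\circ\Ad(x)\circ da^{-1}=\Ad(x).
\]
By (d), the map $x\mapsto a(x)x^{-1}$ takes values in $Z(\bG)$, and is therefore a homomorphism. It is trivial, because $Z(\bG)$ is diagonalizable and $\bG_r$ has no non-trivial characters by (a) and Proposition~\ref{Ext Frobenius}.
\end{proof}

\begin{theorem}\label{semisimple thm}
Let $\bG$ be a simply connected semisimple group in characteristic $p>3$. For every $r\geq1$,
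\[
\BrPic(\Rep(\bG_r))\cong\Aut^{br}(\Z(\Rep(\bG_r)))\cong\g^{*(r)}\rtimes\Aut(\bG).
\]
The normal subgroup $\g^{*(r)}$ is $\Pic(\Rep(\bG_r))$. As an abstract group, the right-hand side is $\g^*\rtimes\Aut(\bG)$ with the coadjoint action.
\end{theorem}

\begin{proof}
Let $N$ be a commutative unipotent normal subgroup of $\bG_r$. Then $\Lie(N)$ is an abelian ideal of $\g$ with nilpotent $p$-map. By (b) it lies in the torus $\mathfrak{z}$, so it is zero. As $N$ is infinitesimal, $N=1$.

Proposition~\ref{semidirect} therefore applies. Its two factors are computed in Proposition~\ref{Ext Frobenius}, using (a), and in Lemma~\ref{Aut Gr}. Finally, since $k$ is perfect, a Frobenius twist changes neither the additive group of $\g^*$ nor the action of $\Aut(\bG)$ on it.
\end{proof}

\end{document}
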